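\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dB}{\overline{\dim}_{\mathrm B}\,}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sums of Cantor sets without ergodic theory]{Sums of regular Cantor sets of large dimension: a proof without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik and Gorodetski considered $C^2$ families of dynamically defined Cantor sets whose Hausdorff dimension has non-zero derivative. They proved that the sum of such a set with a fixed compact set has positive Lebesgue measure for almost every parameter, once the two dimensions add up to more than one. We give a short proof of this theorem and of its version for horseshoes. A covering argument shows that growth of the dimension forces all distances to grow on a subset of large dimension. On that subset the classical proof of Marstrand's theorem applies.
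\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of dynamically defined Cantor sets}

Homoclinic bifurcations, the Markov and Lagrange spectra, and separable Schr\"odinger operators all lead one to ask how large the sum $C+K=\{x+y : x\in C,\ y\in K\}$ of two Cantor sets is. In these problems the summands are usually generated by expanding maps.

\begin{Definition}
Let $I_1,\dots,I_l\subset\R$, $l\ge2$, be disjoint compact intervals, and let $\Phi$ be a $C^r$ function on a neighborhood of their union with $|\Phi'|>1$. Suppose that $\Phi$ maps each $I_j$ onto the convex hull of all the intervals or, more generally, onto the convex hull of some of them, with a mixing transition matrix. The points whose forward orbits stay in $I_1\cup\dots\cup I_l$ form a dynamically defined {\rm(}or regular{\rm)} Cantor set of class $C^r$.
\end{Definition}

The Hausdorff and box counting dimensions of such a set are equal \cite[Chapter~4]{PT}. Consequently, the sum of two of them is a null set when their dimensions add up to less than one; for the dimension of the sum, see \cite{HS}. When the dimensions add up to more than one, the sum generically contains an interval, by the theorem of Moreira and Yoccoz \cite{MY}. This gives no information about a prescribed family. For families, positive measure at almost every parameter was obtained by Solomyak \cite{So} for middle-$\alpha$ sets, by Peres and Solomyak \cite{PeSo} for homogeneous self-similar sets, and by Gorodetski and Northrup \cite{GN} for nearly affine sets. The general result is due to Damanik and Gorodetski.

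\begin{theorem}[Theorem 1.1 of \cite{DG}]\label{t.sums}
Let $J$ be an open interval, and let $C_\lambda$, $\lambda\in J$, be dynamically defined Cantor sets generated by a family $\Phi_\lambda(x)$ of class $C^2$ in $(\lambda,x)$. Let $K\subset\R$ be compact. If
\begin{equation}\label{e.hyp}
\frac{d}{d\lambda}\dH C_\lambda\ne0\quad\text{and}\quad \dH C_\lambda+\dH K>1\qquad\text{for all }\lambda\in J,
\end{equation}
then $\Leb(C_\lambda+K)>0$ for almost every $\lambda\in J$.
\end{theorem}

Recently Algom, Rodriguez Hertz, and Wang \cite{ARW} obtained positive measure for individual pairs, by Littlewood--Paley methods. They need one summand to be non-linear and the other to have some regularity, so their result does not contain Theorem~\ref{t.sums}. The following table compares these statements, all in the case $\dH C+\dH K>1$.

\medskip
\begin{center}
{\small
\renewcommand{\arraystretch}{1.3}
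\begin{tabular}{|p{4.1cm}|p{3.1cm}|p{3.9cm}|}
\hline
The set $C$ & The set $K$ & The sum $C+K$\\
\hline
Regular, generic & Regular, generic & Contains an interval \cite{MY}\\
\hline
Homogeneous or nearly affine family, monotone contraction rates & Compact & Has positive measure for a.e.\ parameter \cite{PeSo,GN}\\
\hline
$C^2$ family satisfying \eqref{e.hyp} & Compact & Has positive measure for a.e.\ parameter \cite{DG}\\
\hline
$C^2$ self-conformal, not $C^2$ conjugate to linear & Self-conformal or Ahlfors regular & Has positive measure \cite{ARW}\\
\hline
\end{tabular}}
\end{center}
\medskip

Cantor sets also arise as slices of the stable set of a \emph{horseshoe}, by which we mean a compact, locally maximal, transitive, totally disconnected hyperbolic set of a surface diffeomorphism. These slices are in general only of class $C^{1+\alpha}$, and so they call for a separate statement.

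\begin{theorem}[Theorem 1.3 of \cite{DG}]\label{t.sumhyp}
Let $f_\lambda$, $\lambda\in J$, be diffeomorphisms of a surface $M$, and let $\gamma_\lambda:\R\to M$ be curves, both of class $C^2$ jointly in the parameter and the variable. Let $\Lambda_\lambda$ be a horseshoe of $f_\lambda$, varying by hyperbolic continuation. Suppose that $\gamma_\lambda$ is transversal to $W^s(\Lambda_\lambda)$ and that $C_\lambda=\gamma_\lambda^{-1}(W^s(\Lambda_\lambda))$ is compact. If $K\subset\R$ is compact and \eqref{e.hyp} holds, then $\Leb(C_\lambda+K)>0$ for almost every $\lambda\in J$.
\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems. The only earlier proof that we know is the one in \cite{DG}; see also \cite{DG18}. It begins with the equilibrium measure of maximal dimension. Using the H\"older exponents of the conjugacies, the formula relating dimension, entropy, and Lyapunov exponent, and the smoothness of the dimension, it reduces the problem to a theorem of Damanik, Gorodetski, and Solomyak \cite[Theorem~3.7]{DGS}. Most of the work lies in that theorem. There, ergodic theorems and Egorov's theorem select a set of typical orbits, distortion estimates give transversality on this set, and a criterion involving three exponential rates gives absolute continuity of a convolution.

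We use none of these results, and no invariant measure appears. The proof has three steps.
\begin{enumerate}
\item If an increasing map raises the dimension of a set, then it satisfies a reverse H\"older inequality on a large subset (Lemma~\ref{l.holder}). So distances in this subset are larger at a nearby parameter than at the initial one.
\item By the mean value theorem, each of these distances increases at some intermediate parameter. By equicontinuity, all of them increase on a common interval.
\item Increasing distances are enough for the proof of Marstrand's theorem (Lemma~\ref{l.marstrand}).
\end{enumerate}
Apart from textbook facts, the dynamics is needed only for the equicontinuity in the second step, which follows from a telescoping product.

\begin{remark}
The idea of discarding part of the Cantor set in order to make distances monotone comes from \cite{DGS}, and the use of monotonicity for sums goes back to \cite{So,PeSo}. Lemma~\ref{l.marstrand} is Kaufman's energy argument \cite{Kau}, in a form close to \cite{Mat90,LM}. Following the logarithms of distances along a family is familiar from holomorphic motions; see, e.g., \cite{FRY}. Treating an orbit as a fixed point in a sequence space is the method of Perron and Irwin \cite{Ir}. Our contribution is to obtain the monotonicity directly from the change of dimension, through steps (1) and (2).
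\end{remark}

\subsection{An application to the Square Fibonacci Hamiltonian}

Put $\beta=(\sqrt5-1)/2$ and $v(n)=\chi_{[1-\beta,1)}(n\beta \bmod 1)$, and let $\Delta$ denote the adjacency operator of the lattice. For positive coupling constants, write $\Sigma_\lambda$ for the spectrum of $\Delta+\lambda v(n)$ in $\ell^2(\Z)$, and $\Sigma_{\lambda_1,\lambda_2}$ for the spectrum of $\Delta+\lambda_1v(m)+\lambda_2v(n)$ in $\ell^2(\Z^2)$. Separation of variables gives $\Sigma_{\lambda_1,\lambda_2}=\Sigma_{\lambda_1}+\Sigma_{\lambda_2}$. Theorem~\ref{t.sumhyp} has the following consequence, whose derivation we recall in Section~\ref{s.fib}.

\begin{coro}[Theorem 1.4 of \cite{DG}]\label{c.fib}
For almost every pair $(\lambda_1,\lambda_2)$ with $\dH\Sigma_{\lambda_1}+\dH\Sigma_{\lambda_2}>1$, we have $\Leb(\Sigma_{\lambda_1,\lambda_2})>0$.
\end{coro}

\section{Sums of Dynamically Defined Cantor Sets}

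We deduce both theorems from a statement about arbitrary compact sets. The upper box counting dimension is denoted by $\dB$.

\begin{Definition}
Let $X\subset\R$ be compact, with $0<\diam X<1$. A motion of $X$ is a continuous map $(\lambda,x)\mapsto h_\lambda(x)$ from $[-\varepsilon,\varepsilon]\times X$ to $\R$ such that $h_0$ is the identity and every $h_\lambda$ is injective. The motion is regular if the functions
$$
\alpha_{x,y}(\lambda)=\frac{\log|h_\lambda(x)-h_\lambda(y)|}{\log|x-y|},\qquad x,y\in X,\ x\ne y,
$$
are $C^1$ and their derivatives form an equicontinuous family.
\end{Definition}

Since the moving points never collide, every $h_\lambda$ is increasing.

\begin{theorem}\label{t.motion}
Let $h_\lambda$ be a regular motion of a set $X$ with $\dB X=\dH X$, and put $d(\lambda)=\dH h_\lambda(X)$. Let $K\subset\R$ be compact. If
\begin{equation}\label{e.dini}
\limsup_{\lambda\downarrow0}\frac{d(\lambda)-d(0)}{\lambda}>0\quad\text{and}\quad d(0)+\dH K>1,
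\end{equation}
then there is $b>0$ such that $\Leb(h_\lambda(X)+K)>0$ for almost every $\lambda\in(0,b)$.
\end{theorem}

\begin{prop}\label{p.regular}
In the setting of Theorem~\ref{t.sums} or of Theorem~\ref{t.sumhyp}, suppose that $0\in J$ and $\diam C_0<1$. Then there are a compact set $X\subset C_0$ with $\dB X=\dH X$ and a regular motion of $X$ such that $h_\lambda(X)\subset C_\lambda$ and $\dH h_\lambda(X)=\dH C_\lambda$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{t.sums} and~\ref{t.sumhyp}]
Take any point of $J$. Translate it to $0$, orient the parameter so that $\dH C_\lambda$ has positive derivative there, and rescale all the sets so that $\diam C_0<1$. By Proposition~\ref{p.regular} and Theorem~\ref{t.motion}, the set $\{\lambda\in J:\Leb(C_\lambda+K)=0\}$ meets a one-sided neighborhood of the chosen point in a null set. It therefore has no point of (outer) density in $J$, and is null by Lebesgue's density theorem.
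\end{proof}

\subsection{Proof of Theorem~\ref{t.motion}}

An $\alpha$-H\"older map multiplies dimension by at most $1/\alpha$. For an increasing map, a similar bound holds as soon as each point satisfies the H\"older inequality with \emph{some} arbitrarily close partners. This gives the following lemma.

\begin{lemma}\label{l.holder}
Let $X\subset\R$ be compact, let $h:X\to\R$ be continuous and increasing, and let $\alpha>0$. If $\dH h(X)>\alpha^{-1}\dB X$, then there is a compact set $E\subset X$ such that $\dH h(E)>\alpha^{-1}\dB X$ and
\begin{equation}\label{e.reverse}
|h(x)-h(y)|\ge|x-y|^\alpha
\end{equation}
for all $x,y\in E$.
\end{lemma}

\begin{proof}
Let $X_m$ be the set of $x\in X$ that satisfy \eqref{e.reverse} for every $y\in X$ with $|x-y|<2^{-m}$. It is closed, and hence a finite union of compact sets of diameter less than $2^{-m}$. On each of these, \eqref{e.reverse} holds for all pairs. By countable stability of the Hausdorff dimension, it suffices to show that $B=X\setminus\bigcup_mX_m$ satisfies $\dH h(B)\le\alpha^{-1}\dB X$.

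Extend $h$ to a monotone function on $\R$, and fix $s>\dB X$. The set $G_n$ of points of $2^{-n}\Z$ within distance $2^{1-n}$ of $X$ has $O(2^{ns})$ elements. Given $x\in B$ and $m$, there is $y\in X$ for which \eqref{e.reverse} fails and $2^{-n}\le|x-y|<2^{1-n}$ with $n>m$. Some $q\in G_n$ lies between $x$ and $y$, and by monotonicity
$$
|h(x)-h(q)|\le|h(x)-h(y)|<2^{(1-n)\alpha}.
$$
Thus, for every $m$, the intervals with center $h(q)$ and radius $2^{(1-n)\alpha}$, where $n>m$ and $q\in G_n$, cover $h(B)$. For $t>s/\alpha$, the sum of the $t$-th powers of their lengths is $O\big(\sum_{n>m}2^{n(s-\alpha t)}\big)$, which tends to zero as $m\to\infty$. Hence $\dH h(B)\le s/\alpha$.
\end{proof}

For the next lemma we recall two facts from \cite[Chapter~8]{Mat}. Compact sets satisfy $\dH(E\times K)\ge\dH E+\dH K$. A compact subset of $\R^2$ of dimension greater than one carries a probability measure $\mu$ with $I(\mu)=\iint\|z-z'\|^{-1}\,d\mu(z)\,d\mu(z')<\infty$ (Frostman's lemma). Throughout, $\R^2$ has the maximum norm.

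\begin{lemma}\label{l.marstrand}
Let $E,K\subset\R$ be compact, let $h_\lambda(x)$ be continuous on $[a,b]\times E$, and let $\kappa>0$. Suppose that for all $x>x'$ in $E$, the function $\rho(\lambda)=h_\lambda(x)-h_\lambda(x')$ is $C^1$ and satisfies $\rho'\ge\kappa\rho>0$. If $\dH h_a(E)+\dH K>1$, then $\Leb(h_\lambda(E)+K)>0$ for almost every $\lambda\in[a,b]$.
\end{lemma}

\begin{proof}
Replacing $E$ by $h_a(E)$, we may assume that $h_a$ is the identity. Choose a probability measure $\mu$ on $E\times K$ with $I(\mu)<\infty$, and put $\pi_\lambda(x,y)=h_\lambda(x)+y$. We claim that for distinct $z=(x,y)$ and $z'=(x',y')$ in $E\times K$, and all $r>0$,
\begin{equation}\label{e.trans}
\Leb\{\lambda\in[a,b]:|\pi_\lambda(z)-\pi_\lambda(z')|\le r\}\le\frac{Ar}{\|z-z'\|},
\end{equation}
where $A=2(b-a)+4/\kappa$. This is clear if $r\ge\|z-z'\|/2$. Otherwise assume $x\ge x'$. The set in \eqref{e.trans} is $\{\lambda:|\rho(\lambda)+y-y'|\le r\}$, which is an interval because $\rho$ is monotone. On it,
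$$
\rho\ge\max\{|x-x'|,\ |y-y'|-r\}\ge\|z-z'\|/2 .
$$
In particular, it is empty if $x=x'$. If $x>x'$, then on this interval $\rho'\ge\kappa\|z-z'\|/2$, while $\rho$ varies by at most $2r$. This proves \eqref{e.trans}.

Let $S_\lambda=h_\lambda(E)+K$, and let $D_1,\dots,D_N$ be the intervals $[jr,(j+1)r)$, $j\in\Z$, that meet $S_\lambda$. Then $Nr\le\Leb(S_\lambda+[-r,r])$. By the Cauchy--Schwarz inequality,
$$
\frac1N\le\sum_{i=1}^N\mu(\pi_\lambda^{-1}D_i)^2\le(\mu\times\mu)\{(z,z'):|\pi_\lambda(z)-\pi_\lambda(z')|\le r\}.
$$
Dividing by $r$, integrating in $\lambda$, and using \eqref{e.trans}, we get
$$
\int_a^b\frac{d\lambda}{\Leb(S_\lambda+[-r,r])}\le A\,I(\mu).
$$
As $r\downarrow0$, the denominator decreases to $\Leb(S_\lambda)$, since $S_\lambda$ is compact. By monotone convergence, $1/\Leb(S_\lambda)$ is integrable, and so it is finite almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.motion}]
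Choose $c>0$ such that $2c\,d(0)$ is less than the upper limit in \eqref{e.dini}. By regularity, there is $b\in(0,1/(2c))$ such that every $\alpha'_{x,y}$ varies by at most $c$ on $[0,b]$. By the choice of $c$, there are arbitrarily small $a\in(0,b)$ with
$$
d(a)>\frac{d(0)}{1-2ca}.
$$
For such an $a$, apply Lemma~\ref{l.holder} to $h_a$ with exponent $1-2ca$. It gives a compact set $E\subset X$ such that $\dH h_a(E)>d(0)$ and $\alpha_{x,y}(a)\le1-2ca$ for all distinct $x,y\in E$. Since $\alpha_{x,y}(0)=1$, we have $\alpha'_{x,y}\le-2c$ at some point of $[0,a]$. Therefore $\alpha'_{x,y}\le-c$ on all of $[0,b]$, and on that interval
$$
\frac{d}{d\lambda}\log|h_\lambda(x)-h_\lambda(y)|=\alpha'_{x,y}(\lambda)\log|x-y|\ge c\log\frac1{\diam X}>0 .
$$
Lemma~\ref{l.marstrand} now gives $\Leb(h_\lambda(X)+K)>0$ for almost every $\lambda\in[a,b]$. As $a$ is arbitrarily small and $b$ does not depend on it, the theorem follows.
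\end{proof}

\subsection{Proof of Proposition~\ref{p.regular} for expanding maps}

Call a family of maps between convex subsets of Banach spaces \emph{uniformly $C^1$} if the maps and their derivatives have a common bound, and the derivatives have a common modulus of continuity. This property survives composition and averaging. It also survives taking $\log|\cdot|$ of functions that are bounded away from zero. Maps into $\ell^\infty$ whose coordinates come from one uniformly $C^1$ family are uniformly $C^1$, because the Taylor remainders of the coordinates are uniformly small.

A motion is regular as soon as the following holds with a fixed $\theta\in(0,1)$:
\begin{itemize}
\item[$(*)$] For all $x\ne y$, the function $\log|h_\lambda(x)-h_\lambda(y)|$ is a sum of $n+1$ members of a fixed uniformly $C^1$ family, where $n=n(x,y)$ satisfies $|x-y|\le\theta^n$.
\end{itemize}
Indeed, since $\diam X<1$, the ratio $(n+1)/\big|\log|x-y|\big|$ is then bounded. To verify $(*)$ we use the contraction principle with a parameter.

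\begin{lemma}\label{l.fixed}
Consider a uniformly $C^1$ family of maps $T:[-\varepsilon,\varepsilon]\times B\to B$, where $B=B_T$ is a product of compact intervals with the supremum norm, and $\|\partial_\xi T(\lambda,\xi)\|\le\theta<1$. The fixed points $\xi(\lambda)=T(\lambda,\xi(\lambda))$ form a uniformly $C^1$ family.
\end{lemma}

\begin{proof}
The function $\xi$ is Lipschitz with constant $(1-\theta)^{-1}\sup\|\partial_\lambda T\|$. Expanding the fixed point equation to first order then gives $\xi'=(1-\partial_\xi T)^{-1}\partial_\lambda T$, evaluated at $(\lambda,\xi(\lambda))$. This expression has a bound and a modulus of continuity that do not depend on $T$.
\end{proof}

Now let $C_\lambda$ be as in Theorem~\ref{t.sums}. Take $X=C_0$, so that $\dB X=\dH X$. Let $h_\lambda(x)$ be the point of $C_\lambda$ with the same itinerary $j_0,j_1,\dots$ through the defining intervals as $x$. This is a motion with $h_\lambda(X)=C_\lambda$.

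Let $\psi_j(\lambda,\cdot)$ be the inverse of the $j$-th branch of $\Phi_\lambda$. Let $U_j$ and $V_j$ be the closed $\delta$-neighborhoods of $I_j$ and $\Phi_0(I_j)$, where the intervals are taken at $\lambda=0$. For small $\delta$, and then for small $|\lambda|$, the $U_j$ are disjoint and $\psi_j(\lambda,\cdot)$ maps $V_j$ into $U_j$. Moreover, $|\partial_x\psi_j|$ is bounded away from zero and is at most some $\theta<1$. The orbit $x_k(\lambda)=\Phi_\lambda^k(h_\lambda(x))$ is the fixed point of the contraction
$$
(\xi_k)_{k\ge0}\mapsto\big(\psi_{j_k}(\lambda,\xi_{k+1})\big)_{k\ge0}
$$
of $\prod_kU_{j_k}$. By Lemma~\ref{l.fixed}, the functions $x_k(\lambda)$, for $x\in X$ and $k\ge0$, are uniformly $C^1$.

Suppose that the itineraries of $x$ and $y$ first differ at time $n$. Then $|x-y|\le\theta^n$, and $|x_n-y_n|$ is bounded away from zero. Multiplying the ratios $(x_k-y_k)/(x_{k+1}-y_{k+1})$, we obtain
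$$
\log|x_0-y_0|=\log|x_n-y_n|+\sum_{k=0}^{n-1}\log\Big|\int_0^1\partial_x\psi_{j_k}\big(\lambda,\,tx_{k+1}+(1-t)y_{k+1}\big)\,dt\Big|.
$$
Since $\partial_x\psi_j$ is $C^1$ and does not vanish, all terms on the right are uniformly $C^1$. This is $(*)$, and the proof of Theorem~\ref{t.sums} is complete. \qed

\subsection{Proof of Proposition~\ref{p.regular} for horseshoes}\label{ss.horseshoe}

The argument is the same, except that the chord between two orbits now has a slope as well as a length. We use the following classical properties of horseshoes of $C^2$ surface diffeomorphisms; see \cite[Chapter~4 and Appendix~1]{PT} and \cite[Chapters~6, 18, and~19]{KH}.

\begin{itemize}
\item[(H1)] For small $|\lambda|$ there are conjugacies $H_\lambda:\Lambda_0\to\Lambda_\lambda$, continuous in $(\lambda,z)$, with $H_0=\mathrm{id}$. The local stable manifolds $W^s_{\rm loc}(H_\lambda z)$ depend continuously on $(\lambda,z)$ in the $C^1$ topology and are contracted at a uniform exponential rate. Their preimages under the iterates of $f_\lambda$ exhaust $W^s(\Lambda_\lambda)$.
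\item[(H2)] For $z\in\Lambda_\lambda$, every neighborhood of $z$ in $W^u_{\rm loc}(z)\cap\Lambda_\lambda$ has Hausdorff and box counting dimension equal to a number $d^u(\lambda)$ that does not depend on $z$. Stable holonomies between transversals are locally bi-Lipschitz.
\end{itemize}
We will shrink the parameter interval finitely many times, always independently of the points $x,y$ and the time $k$.

\medskip\noindent\emph{The motion.}
Pick $t_*\in C_0$. Replacing $\gamma_\lambda$ by $f_\lambda^m\circ\gamma_\lambda$ does not change $C_\lambda$, so we may assume that $\gamma_0(t_*)$ is an interior point of $W^s_{\rm loc}(z_*)$ for some $z_*\in\Lambda_0$. Let $Z$ be a small compact neighborhood of $z_*$ in $W^u_{\rm loc}(z_*)\cap\Lambda_0$. By (H1) and transversality, for $z\in Z$ there is a unique $\tau_\lambda(z)$ near $t_*$ with $\gamma_\lambda(\tau_\lambda(z))\in W^s_{\rm loc}(H_\lambda z)$, and it is continuous in $(\lambda,z)$. The map $\tau_\lambda\circ H_\lambda^{-1}$ is a stable holonomy. Hence $\tau_\lambda$ is injective, and by (H2) both dimensions of $\tau_\lambda(Z)$ equal $d^u(\lambda)$. Also $\dH C_\lambda=d^u(\lambda)$, since countably many holonomy images of unstable slices cover $C_\lambda$. We put $X=\tau_0(Z)$ and $h_\lambda=\tau_\lambda\circ\tau_0^{-1}$. It remains to verify $(*)$.

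\medskip\noindent\emph{Coordinates.}
For $x=\tau_0(z)\in X$, let $P^x_k(\lambda)=f^k_\lambda(\gamma_\lambda(h_\lambda(x)))$. This point is exponentially close to $H_\lambda(f_0^kz)$. So $P_k^x(\lambda)\to P_k^x(0)$ as $\lambda\to0$, uniformly in $x$ and $k$.

Let $e_k^u$ and $e_k^s$ be unit vectors at $P_k^x(0)$, tangent to $f_0^k\circ\gamma_0$ and to the stable manifold, respectively. By transversality and compactness, $e^u_k$ lies in an unstable cone after a bounded number of steps. Hence, uniformly in $x$ and $k$, the angle between the two directions is bounded below, and the iterates of $f_0$ expand $e_k^u$ and contract $e_k^s$ exponentially. Define
$$
\varphi_0(u,s)=\gamma_\lambda(x+u)+se_0^s,\qquad \varphi_k(u,s)=P_k^x(0)+ue_k^u+se_k^s\quad(k\ge1).
$$
Each sum is taken in one of finitely many fixed charts, chosen to contain a ball of fixed radius about $P_k^x(0)$. In these coordinates $f_\lambda$ becomes
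$$
F_k(\lambda,p)=\varphi_{k+1}^{-1}\circ f_\lambda\circ\varphi_k(p)=(a_ku,\,b_ks)+R_k(\lambda,p),\qquad p=(u,s),
$$
where $R_k=(R_k^u,R_k^s)$ and $\partial_pR_k$ vanish at $(0,0)$. Replacing $f_\lambda$ by a fixed high iterate, we arrange that $|a_k|\ge4$ and $|b_k|\le1/4$. As $f$ and $\gamma$ are $C^2$, the maps $F_k$ and $\partial_pF_k$, for all $x$ and $k$, are uniformly $C^1$. So there is a square $Q=[-r,r]^2$, with $r<1$, such that for small $|\lambda|$,
\begin{equation}\label{e.small}
\|\partial_pR_k\|\le1/4\ \text{ on }Q,\qquad \|R_k(\lambda,0)\|\le r/2 .
\end{equation}

\medskip\noindent\emph{Orbits.}
Let $p_k=(u_k,s_k)$ be the coordinates of $P_k^x(\lambda)$, so that $p_0=(h_\lambda(x)-x,0)$. For small $|\lambda|$ they all lie in $Q$, and they satisfy
\begin{equation}\label{e.perron}
u_k=\frac{u_{k+1}-R^u_k(\lambda,p_k)}{a_k},\qquad s_0=0,\qquad s_{k+1}=b_ks_k+R_k^s(\lambda,p_k).
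\end{equation}
By \eqref{e.small}, the right-hand sides define a map of $\prod_{k\ge0}Q$ into itself with Lipschitz constant at most $1/2$. Lemma~\ref{l.fixed} shows that the functions $p_k(\lambda)$ are uniformly $C^1$. Hence so are $h_\lambda(x)$ and, in the fixed charts, $P_k^x(\lambda)$, for all $x$ and $k$.

\medskip\noindent\emph{Chords.}
Let $y\in X\setminus\{x\}$. If $|x-y|>r/2$, then $|h_\lambda(x)-h_\lambda(y)|\ge r/4$ for small $|\lambda|$, and $(*)$ holds with $n=0$. Otherwise, let $q_k(\lambda)$ represent $P_k^y(\lambda)$ in the coordinates attached to $x$, starting from $q_0=(h_\lambda(y)-x,0)$. Let $n$ be the largest integer such that $q_0(0),\dots,q_n(0)\in\frac12Q$. It is finite, because at $\lambda=0$ the only solution of \eqref{e.perron} in $\prod_{k\ge0}Q$ is zero. By maximality, $\|q_n(0)\|\ge r/(2L)$, where $L$ is a common Lipschitz constant of the $F_k$. By the previous step, the functions $p_k$ and $q_k$, $k\le n$, are uniformly $C^1$, and $p_k(0)=0$. Thus for small $|\lambda|$ they stay in $Q$, and $\|q_n-p_n\|\ge r/(4L)$.

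For $k<n$ we have $q_{k+1}-p_{k+1}=A_k(\lambda)(q_k-p_k)$, where the matrices
$$
A_k(\lambda)=\int_0^1\partial_pF_k\big(\lambda,\,tq_k+(1-t)p_k\big)\,dt
$$
are uniformly $C^1$ and lie within $1/4$ of $\operatorname{diag}(a_k,b_k)$ in the operator norm. For $|\sigma|\le1$ write
$$
A_k(\lambda)\begin{pmatrix}1\\ \sigma\end{pmatrix}=m_k(\lambda,\sigma)\begin{pmatrix}1\\ g_k(\lambda,\sigma)\end{pmatrix}.
$$
The first component satisfies $|m_k|\ge3$ and $|\partial_\sigma m_k|\le1/4$. The second component and its $\sigma$-derivative are at most $1/2$ in absolute value. It follows that $|g_k|\le1/2$ and $|\partial_\sigma g_k|\le1/2$. By induction, $q_k-p_k=w_k\cdot(1,\sigma_k)$, where $w_0=h_\lambda(y)-h_\lambda(x)$ and
$$
\sigma_0=0,\qquad \sigma_{k+1}=g_k(\lambda,\sigma_k),\qquad w_{k+1}=m_k(\lambda,\sigma_k)\,w_k .
$$
The first two equations exhibit $(\sigma_k)$ as the fixed point of a contraction of $[-1,1]^{n+1}$. So the slopes $\sigma_k(\lambda)$ are uniformly $C^1$, by Lemma~\ref{l.fixed}. Since $|w_n|=\|q_n-p_n\|\ge r/(4L)$, all terms on the right of
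$$
\log|h_\lambda(x)-h_\lambda(y)|=\log|w_n(\lambda)|-\sum_{k=0}^{n-1}\log|m_k(\lambda,\sigma_k(\lambda))|
$$
are uniformly $C^1$. At $\lambda=0$ the same identity gives $|x-y|\le3^{-n}$. This is $(*)$, and the proof of Theorem~\ref{t.sumhyp} is complete. \qed

\begin{remark}
(a) Transitivity is a standing assumption in \cite[Section~2]{DG}, but it can be dropped. In general, $W^s(\Lambda_\lambda)$ is the union of the stable sets of finitely many transitive pieces. Let $J_i$ be the set of parameters at which the $i$-th piece contributes a subset of $C_\lambda$ of full dimension. All but countably many points of $J_i$ are limits of $J_i$ from both sides. At each such point, Theorem~\ref{t.motion} applies to the motion built from the $i$-th piece.

(b) We do not reprove the absolute continuity of convolutions of prescribed measures obtained in \cite{DGS}. The freedom to choose the measure is what makes the shortcut possible. Nor do we settle the question from \cite{DG} about general $C^{1+\alpha}$ families, whose motions need not be regular.
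\end{remark}

\section{The Square Fibonacci Hamiltonian}\label{s.fib}

This section follows \cite{DG}. For $\lambda>0$, the trace map $(x,y,z)\mapsto(2xy-z,x,y)$ is a diffeomorphism of the smooth surface
$$
M_\lambda=\{(x,y,z)\in\R^3:x^2+y^2+z^2-2xyz=1+\lambda^2/4\},
$$
and its bounded orbits there form a horseshoe $\Lambda_\lambda$ \cite{Can,Cas,DG09}. The line $\gamma_\lambda(t)=((t-\lambda)/2,\,t/2,\,1)$ lies in $M_\lambda$, and S\"ut\H{o}'s description of the spectrum \cite{Su} gives $\Sigma_\lambda=\gamma_\lambda^{-1}(W^s(\Lambda_\lambda))$. This line is transversal to $W^s(\Lambda_\lambda)$, and $\dH\Sigma_\lambda$ is a positive analytic function of $\lambda$ \cite{DGY}. The function is not constant, since it tends to zero as $\lambda\to\infty$ \cite{DEGT}.

\begin{proof}[Proof of Corollary~\ref{c.fib}]
Fix $\lambda_2$ and put $K=\Sigma_{\lambda_2}$. The critical points of $\dH\Sigma_\lambda$ are isolated. After they are removed, the set $\{\lambda:\dH\Sigma_\lambda+\dH K>1\}$ is a countable union of open intervals on which \eqref{e.hyp} holds. The argument of Subsection~\ref{ss.horseshoe} takes place near a compact subset of the surface, where the surfaces $M_\lambda$ for nearby parameters can be identified by a smooth projection. Thus Theorem~\ref{t.sumhyp} applies, and $\Leb(\Sigma_{\lambda_1}+\Sigma_{\lambda_2})>0$ for almost every $\lambda_1$ in these intervals. Fubini's theorem finishes the proof.
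\end{proof}

\end{document}
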